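\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Epin}{Epin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\thepart}{\Alph{part}}

\begin{document}

\title{Linear and Spin orbits of unimodular rows: the exact range of agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chintala proved that elementary orbits of unimodular rows of length $n\geq 3$ are in bijection with elementary Spin orbits on the unit sphere. We extend this bijection to projective modules, relative to any ideal. We then find exactly the dimensions in which it survives for the full groups $SL_n$ and $\Spin_{2n}$. Put $m=\max(n,4)$. The bijection holds for all Noetherian rings of dimension $d$ if and only if $d\leq m-2$. For affine algebras over a finite field the condition is $d\leq m-1$, and for smooth affine algebras over an algebraically closed field in which $m!\neq 0$ it is $d\leq m$.

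The counterexamples come from norm forms. They also give, for every $r\geq 2$, non-free stably free modules of rank $r$ on a smooth rational affine variety of dimension $r+2$ over any algebraically closed field. Mohan Kumar's examples have $r$ prime.
\end{abstract}

\maketitle

\section{Introduction}

A unimodular row can be studied through the stably free module that it defines, or as a point on the unit sphere of a quadratic space. Chintala \cite{Ch} showed that the two approaches give the same orbits when only elementary transformations are allowed. This paper determines how far the agreement goes. Once all transformations are allowed, it breaks down in the first dimension that the known transitivity theorems leave open.

Let $R$ be a commutative ring and $Um_n(R)$ the set of unimodular rows of length $n$. The hyperbolic space $H(R^n)$ consists of pairs of rows, with quadratic form $q(v,w)=v\cdot w^\intercal$. Its unit sphere $q=1$ is denoted by $U_{2n-1}(R)$.

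\subsection{Elementary orbits}
The main theorem of \cite{Ch} (Theorem 4.4 there) says that $v\mapsto(v,w)$ gives, for $n\geq 3$, a bijection
\[
\frac{Um_n(R)}{E_n(R)}\longleftrightarrow \frac{U_{2n-1}(R)}{\Epin_{2n}(R)}=\frac{U_{2n-1}(R)}{EO_{2n}(R)}.
\]
Our first result (Theorem \ref{elementary}) extends this to every projective module $M=R\oplus P$ of rank at least $3$ and every ideal $I$ of an arbitrary commutative ring:
\[
\frac{Um(M,I)}{E(M,I)}\longleftrightarrow\frac{U(M,I)}{EO(M,I)}.
\]
Chintala's theorem is the case $M=R^n$, $I=R$.

\subsection{The full groups}
Stably free modules are classified by orbits of the full linear group. The bijection one would most like to have is therefore
\[
\Phi_n(R):\ \frac{Um_n(R)}{SL_n(R)}\longrightarrow\frac{U_{2n-1}(R)}{\Spin_{2n}(R)}.
\]
This map is always surjective. Syed \cite{Sy1} asked whether it is injective. He showed that it is not when $n=3$ and $R$ is the coordinate ring of the seven-dimensional split affine quadric over an infinite perfect field of characteristic $\neq 2$.

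Our main result (Theorem \ref{main}) gives the exact range for every $n\geq 3$. The table lists the values of $d$ for which $\Phi_n(R)$ is bijective for all $d$-dimensional rings $R$ in the given class.

\begin{center}
\begin{tabular}{l|c|c}
\hline
Class of rings & $n=3$ & $n\geq 4$\\
\hline
Noetherian rings & $d\leq 2$ & $d\leq n-2$\\
Affine algebras over $\mathbb{F}_q$ & $d\leq 3$ & $d\leq n-1$\\
Smooth affine algebras over $k=\bar k$ & $d\leq 4$ & $d\leq n$\\
\hline
\end{tabular}
\end{center}

\noindent In the last line we assume that $\max(n,4)!\neq 0$ in $k$. Bijectivity in these ranges follows from known transitivity theorems. What is new is that \emph{none of the bounds can be raised}. For $n=3$ this lowers the dimension of Syed's example from $7$ to the optimal value $3$, or to the optimal value $5$ over an algebraically closed field. For $n\geq 4$ we find at least $(n-1)!/2$ linear orbits in a single Spin orbit, already in the first dimension beyond the bound.

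\subsection{Stably free modules}
The examples for $n\geq 4$ are easy to write down. Let $K(\theta)/K$ be a field extension of degree $n!\,(n-1)!$ and let $f$ be the norm of $x_1+x_2\theta+\dots+x_n\theta^{n-1}$. Over $K[x_1,\dots,x_n]_f$ the rows
\[
(x_1^j,x_2,\dots,x_n),\qquad 0\leq j<(n-1)!,
\]
define pairwise non-isomorphic stably free modules (Theorem \ref{cone}). Those with $j$ even all lie in one Spin orbit (Theorem \ref{square}).

\begin{rmk}
Suslin \cite{S1} proved that a unimodular row $(a_1^j,a_2,\dots,a_n)$ is completable when $(n-1)!$ divides $j$. The converse is known for the generic row, over a ring of dimension $2n-1$, by work of Swan--Towber, Suslin and Mohan Kumar--Nori (see \cite{ST,Sw}). In small dimension, Mohan Kumar \cite{MK} constructed non-free stably free modules of prime rank $p$ on smooth affine varieties of dimension $p+2$ over algebraically closed fields; see also Wendt \cite{We}. Corollary \ref{allranks} gives such modules in every rank.

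The method of Part C is modelled on Mohan Kumar's. One removes a subvariety with no points of small degree, glues a bundle over two open sets, and computes its top Chern class. We combine this with norm forms and with congruences of Schwarzenberger type \cite[Appendix One]{H}. The relative statement in Part A is an orthogonal counterpart of the comparison of linear and symplectic orbits by Chattopadhyay and Rao \cite{CR}.
\end{rmk}

\subsection{Overview}
Part A treats elementary orbits. Part B holds over any ring: it produces rows with trivial Spin orbit, and translates the case $n=3$ into a symplectic problem. Part C constructs the examples and proves the main theorem. A reader interested only in stably free modules can go directly to Sections \ref{prelim} and \ref{conesec}.

\subsection{Notation}
Rings are commutative and dimension means Krull dimension. The bilinear form of $q$ is $\langle \bx,\mathbf y\rangle=q(\bx+\mathbf y)-q(\bx)-q(\mathbf y)$. The group $\Spin_{2n}(R)$ consists of the even elements $g$ of the Clifford algebra with $gg^*=1$ and $gH(R^n)g^{-1}=H(R^n)$, where $*$ is the standard involution. It acts on $H(R^n)$ by conjugation.

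\part{Elementary orbits over projective modules}

\section{Preliminaries: the two elementary groups}

Let $P$ be a finitely generated projective $R$-module of constant rank at least $2$, and put $M=Re\oplus P$. Let $e^*\in M^*$ be the coordinate along $e$, and regard $P^*$ as the annihilator of $e$. For $u\in M$ and $\phi\in M^*$, write $u\otimes\phi$ for the endomorphism $v\mapsto\phi(v)u$.

The module $H(M)=M\oplus M^*$ carries the form $q(v,w)=w(v)$. Its unit sphere $U(M)$ contains the base point $\be=(e,e^*)$. An automorphism $\sigma$ of $M$ acts on $H(M)$ by $(v,w)\mapsto(\sigma v,w\sigma^{-1})$.

\begin{defn}\label{groups}
Let $p$ range over $P$ and $\phi$ over $P^*$.
\begin{enumerate}[label=\alph*.]
\item $E(M)$ is generated by the maps $1+p\otimes e^*$ and $1+e\otimes\phi$.
\item $EO(M)$ is generated by the action of these maps on $H(M)$, together with the isometries
\begin{align*}
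A_p(v,w)&=(v+w(e)p-w(p)e,\ w),\\
A_\phi(v,w)&=(v,\ w+e^*(v)\phi-\phi(v)e^*).
\end{align*}
\item For an ideal $I$, the groups $E(M,I)$ and $EO(M,I)$ are the normal closures, in $E(M)$ and $EO(M)$, of the generators with $p\in IP$ or $\phi\in IP^*$.
\item $Um(M,I)$ is the set of unimodular elements congruent to $e$ modulo $I$, and $U(M,I)$ is the set of unit vectors congruent to $\be$ modulo $I$.
\end{enumerate}
\end{defn}

Each family of generators is additive in its parameter. The generators of $EO(M)$ are the Eichler transformations attached to the isotropic vectors $e$ and $e^*$. For $M=R^n$ we recover $E_n(R)$ and $EO_{2n}(R)$ (see \cite[Section 3.3]{Ch}).

We need one known fact. It is a case of \cite[Theorem 1]{PS}, applied to $SL(M)$; see also \cite{BBR}.

\begin{thm}\label{transvection}
If $u\in M$ and $\phi\in M^*$ satisfy $\phi(u)=0$, and one of them is unimodular, then $1+u\otimes\phi\in E(M)$.
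\end{thm}

\section{The bijection between $E(M,I)$ and $EO(M,I)$ orbits}

The first two lemmas follow the idea of \cite[Lemma 3.6, Theorem 4.3]{Ch}, without Suslin matrices.

\begin{lemma}\label{onehalf}
Let $(v,w),(v',w')\in U(M)$. If $v=v'$ or $w=w'$, the two points lie in the same $E(M)$-orbit.
\end{lemma}

\begin{proof}
If $w=w'$, take $\tau=1+(v'-v)\otimes w$. If $v=v'$, take $\tau=1+v\otimes(w-w')$. In both cases $\tau v=v'$ and $w\tau^{-1}=w'$, and $\tau\in E(M)$ by Theorem \ref{transvection}.
\end{proof}

\begin{lemma}\label{absolute}
The groups $E(M)$ and $EO(M)$ have the same orbits on $U(M)$.
\end{lemma}

\begin{proof}
The maps $A_p$ and $A_\phi$ each leave one of the two components unchanged. By Lemma \ref{onehalf} they preserve every $E(M)$-orbit.
\end{proof}

\begin{thm}\label{elementary}
Let $\bx=(v,w)$ and $\bx'=(v',w')$ be points of $U(M)$ that are congruent modulo $I$. The following are equivalent:
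\[
\textup{(i) } v'\in E(M,I)v,\qquad \textup{(ii) } \bx'\in E(M,I)\bx,\qquad \textup{(iii) } \bx'\in EO(M,I)\bx .
\]
In particular there is a bijection
\[
\frac{Um(M,I)}{E(M,I)}\longleftrightarrow\frac{U(M,I)}{EO(M,I)}.
\]
\end{thm}

\begin{proof}
Clearly (ii) implies (i) and (iii). For the converses we use the standard double ring $D=\{(r,s)\in R\times R: r-s\in I\}$. The elements of $M_D=M\otimes_RD$ are the pairs of elements of $M$ that are congruent modulo $I$, and likewise for $H(M_D)$.

An element of $E(M_D)$ is a pair $(\varepsilon_1,\varepsilon_2)$ of elements of $E(M)$ with $\varepsilon_1\varepsilon_2^{-1}\in E(M,I)$. Indeed, this holds for the generators, and $E(M,I)$ is normal. If such a pair sends $(\bx,\bx)$ to $(\bx',\bx)$, then $\varepsilon_1\varepsilon_2^{-1}\bx=\bx'$. So (ii) follows once $(\bx,\bx)$ and $(\bx',\bx)$ lie in the same $E(M_D)$-orbit.

Assume (i). After moving $\bx$ by $E(M,I)$ we may suppose that $v=v'$. Now apply Lemma \ref{onehalf} over $D$.

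Assume (iii), say $\bx'=g\bx$ with $g\in EO(M,I)$. The pair $(g,1)$ lies in $EO(M_D)$, because it is a product of elements $(h,h)(\gamma,1)(h,h)^{-1}$ with $h\in EO(M)$ and $\gamma$ a generator of level $I$. Now apply Lemma \ref{absolute} over $D$.

It remains to lift each $v\in Um(M,I)$ to $U(M,I)$. If $w(v)=1$, then $(v,\ e^*+(1-e^*(v))w)$ is such a lift.
\end{proof}

\part{The full groups}

From now on $M=R^n$ with $n\geq 3$, and $\be=(e_1,e_1)$. Matrices act on rows from the right. The action of $SL_n(R)$ on $H(R^n)$ lifts to $\Spin_{2n}(R)$ \cite[Ch.~IV, \S 6]{Kn}. Together with Lemma \ref{onehalf}, this shows that $\Phi_n(R)$ is well defined.

\section{Squares have trivial Spin orbit}

\begin{lemma}\label{scale}
If $r'=(a,ca_2,\dots,ca_n)$ is unimodular, then it lies in the $SL_n(R)$-orbit of $r=(a,a_2,\dots,a_n)$.
\end{lemma}

\begin{proof}
Let $\delta=\diag(c,1,\dots,1)$, so that $r'\delta=cr$ and $r\adj(\delta)=r'$. Choose a column $\kappa$ with $r'\kappa=1-c$, and put $\sigma=\delta+\kappa r$. Then $r'\sigma=r$, and
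\[
\det\sigma=\det\delta+r\adj(\delta)\kappa=c+(1-c)=1. \qedhere
\]
\end{proof}

The next theorem is a Spin version of Suslin's factorial theorem, with the exponent $2$ in place of $(n-1)!$.

\begin{thm}\label{square}
For every $(a_1,\dots,a_n)\in Um_n(R)$, the map $\Phi_n(R)$ sends $(a_1^2,a_2,\dots,a_n)$ to the orbit of $\be$.
\end{thm}

\begin{proof}
Let $\bx=((a_1,\dots,a_n),(b_1,\dots,b_n))$ be a unit vector, and put $c=\langle\bx,\be\rangle=a_1+b_1$. In the Clifford algebra, $\bx^2=\be^2=1$ and $\bx\be+\be\bx=c$. The element $g=\bx\be$ lies in $\Spin_{2n}(R)$, and
\[
g\be g^{-1}=\bx\be\bx=c\bx-\be .
\]
The first component of this vector is $(ca_1-1,ca_2,\dots,ca_n)$. By Lemma \ref{scale} it is $SL_n(R)$-equivalent to $(ca_1-1,a_2,\dots,a_n)$. Since $ca_1-1=a_1^2-\sum_{i\geq 2}a_ib_i$, the last row is elementarily equivalent to $(a_1^2,a_2,\dots,a_n)$.
\end{proof}

\section{The case $n=3$ and symplectic completion}

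For $n=3$ the rows in Theorem \ref{square} are completable, so a different source of examples is needed. For $v=(a_1,a_2,a_3)$ and $w=(b_1,b_2,b_3)$, put
\[
V(v,w)=\begin{pmatrix}0&-v\\ v^\intercal&\Omega(w)\end{pmatrix},\qquad
\Omega(w)=\begin{pmatrix}0&-b_3&b_2\\ b_3&0&-b_1\\ -b_2&b_1&0\end{pmatrix}.
\]
The map $V$ identifies $U_5(R)$ with the set of alternating $4\times4$ matrices of Pfaffian $1$. Under it, the $\Spin_6(R)$-orbits become the orbits of $SL_4(R)$ acting by $\chi\mapsto\sigma^\intercal\chi\sigma$ \cite[Theorem 6.1]{Ch}. We write $Sp(\chi)$ for the stabilizer of $\chi$. In this section and in Section \ref{sympsec}, elements of $R^4$ are columns.

The following criterion is a form of \cite[Theorem 2.4]{Sy1}. We include a direct proof.

\begin{lemma}\label{criterion}
Let $\chi=V(v,w)$ have Pfaffian $1$, let $\sigma\in SL_4(R)$, and write $\sigma^\intercal\chi\sigma=V(v',w')$. Then $v$ and $v'$ lie in the same $SL_3(R)$-orbit if and only if $\sigma e_1\in Sp(\chi)e_1$.
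\end{lemma}

\begin{proof}
The stabilizer $\Gamma$ of $e_1$ in $SL_4(R)$ consists of the matrices $\rho=\left(\begin{smallmatrix}1&b\\0&\alpha\end{smallmatrix}\right)$ with $\alpha\in SL_3(R)$. The first row of $\rho^\intercal\chi\rho$ is $(0,-v\alpha)$. When $\alpha=1$, we have $\rho^\intercal\chi\rho=V(v,\,w+b\times v)$. Every $w''$ with $v\cdot w''^{\intercal}=1$ is reached in this way, because $(w\times w'')\times v=w''-w$.

Hence $v'\in vSL_3(R)$ if and only if $\sigma^\intercal\chi\sigma=\rho^\intercal\chi\rho$ for some $\rho\in\Gamma$. This says that $\sigma\in Sp(\chi)\Gamma$, that is, $\sigma e_1\in Sp(\chi)e_1$.
\end{proof}

\part{Examples in the smallest dimension}

\section{Preliminaries: norm forms and Chern classes}\label{prelim}

\subsection{Norm forms}\label{normform}
Fix $r\geq 3$, and let $K(\theta)/K$ be a field extension of degree $r!\,(r-1)!$. Define
\[
f(x_1,\dots,x_r)=N_{K(\theta)/K}(x_1+x_2\theta+\dots+x_r\theta^{r-1}).
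\]
This is a homogeneous polynomial over $K$ with $f(1,0,\dots,0)=1$. Let $Z\subset\PP^{r-1}_K$ be its zero set.

\begin{lemma}\label{index}
Every closed point of $Z$ has degree divisible by $r!$.
\end{lemma}

\begin{proof}
Let $[z_1:\dots:z_r]$ be a closed point of $Z$, with coordinates in its residue field $F$. The element $\sum z_i\otimes\theta^{i-1}$ of $F\otimes_KK(\theta)$ has norm zero, so it vanishes in some residue field $F'$ of this algebra.

The field $F'$ is generated over $F$ by the image of $\theta$, which is a root of a nonzero polynomial of degree at most $r-1$. Thus $[F':F]$ divides $(r-1)!$. Also $F'$ contains a copy of $K(\theta)$, so $r!\,(r-1)!$ divides $[F':F][F:K]$. Therefore $r!$ divides $[F:K]$.
\end{proof}

\subsection{Chern classes}
We use Chern classes in the Chow ring of a smooth quasi-projective variety, as in \cite{Fu}. Suppose that a bundle has rank equal to the dimension of the variety, and has a section with finite zero scheme. Then its top Chern class is the class of that scheme \cite[Proposition 14.1]{Fu}.

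For $\alpha\in K_0$ and $i\geq1$, let $p_i(\alpha)$ be the $i$-th power sum of the Chern roots. It is additive in $\alpha$, and $p_i(L)=c_1(L)^i$ for a line bundle $L$. Newton's identities give
\begin{equation}\label{newton}
p_i=(-1)^{i-1}\,i\,c_i+Q_i(c_1,\dots,c_{i-1}),
\end{equation}
where $Q_i$ has integer coefficients and each of its monomials has at least two factors.

\begin{lemma}\label{extend}
Let $X$ be a product of projective spaces over $K$. Let $T\subset X$ be a closed subset whose closed points all have degree divisible by $N$.
\begin{enumerate}[label=\alph*.]
\item A class in $CH^*(X)$ that restricts to zero on $X\setminus T$ is divisible by $N$.
\item If $E$ is a vector bundle on $X\setminus T$, then some integer combination $\alpha\in K_0(X)$ of line bundles restricts to $[E]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the localization sequence, the class is represented by a cycle on $T$. The nonzero monomials in the hyperplane classes form a basis of $CH^*(X)$. The coefficient of such a monomial is the intersection number with the complementary monomial. For our class, this number is the degree of a zero-cycle on $T$.

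(b) The bundle $E$ extends to a coherent sheaf on $X$. As $X$ is smooth, this sheaf has a class in $K_0(X)$, and $K_0(X)$ is generated by line bundles.
\end{proof}

\section{Rows that are not linearly equivalent}\label{conesec}

Take $r=n$ in Section \ref{normform}, and put
\[
B=K[x_1,\dots,x_n]_f,\qquad B'=K(t)[x_1,\dots,x_n]/(f-t).
\]
The ring $B'$ is the localization of $K[x_1,\dots,x_n]$ at all nonzero polynomials in $f$, so it contains $B$. For $j\geq0$, the row $v_j=(x_1^j,x_2,\dots,x_n)$ is unimodular over $B$. Note that $v_0$ is elementarily equivalent to $e_1$.

\begin{thm}\label{cone}
If $v_j$ and $v_l$ lie in the same $GL_n(B')$-orbit, then $j\equiv l\pmod{(n-1)!}$.
\end{thm}

\begin{proof}
Suppose that $v_j\sigma=v_l$. There is a polynomial $g\in K[t]$ with $g(0)\neq0$ such that $\sigma\in GL_n(K[x]_{f\,g(f)})$.

Give $\PP^n$ the coordinates $X_0,\dots,X_n$, with $x_i=X_i/X_0$. Regard $Z$ as a subset of the hyperplane $H=\{X_0=0\}$. Consider the open sets
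\[
W_0=\Spec K[x]_{g(f)},\qquad W_\infty=\{f(X_1,\dots,X_n)\neq0\}.
\]
As $g(0)\neq0$, the set $W_0$ contains the affine cone $f=0$. Hence
\[
W_0\cup W_\infty=\PP^n\setminus Z,\qquad W_0\cap W_\infty=\Spec K[x]_{f\,g(f)}.
\]

The bundle $G=\OO(j)\oplus\OO(1)^{n-1}$ has the section $s=(X_1^j,X_2,\dots,X_n)$, which has no zero on $W_\infty$. Trivialize $G$ on $\{X_0\neq0\}$ by powers of $X_0$, so that $s$ becomes $v_j$. Use $\sigma$ to glue $G|_{W_\infty}$ to the trivial bundle on $W_0$. We get a bundle $E$ of rank $n$ on $\PP^n\setminus Z$, with a section equal to $s$ on $W_\infty$ and to $v_l$ on $W_0$. The zero scheme of this section has length $l$ and is supported at the origin. So $c_n(E)$ is $l$ times the class of a rational point. Moreover, $E$ and $G$ are isomorphic on $H\setminus Z$, which lies in $W_\infty$.

Choose $\alpha\in K_0(\PP^n)$ restricting to $[E]$, and identify each $CH^i(\PP^n)$ with $\mathbb Z$. Restriction to $H$ is an isomorphism on $CH^i$ for $i<n$. Lemmas \ref{index} and \ref{extend}, applied to $H$ and to $\PP^n$, give
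\[
c_i(\alpha)\equiv c_i(G)\quad(i<n),\qquad c_n(\alpha)\equiv l \pmod{n!}.
\]
Also $c_n(G)=j$. Write $\alpha-[G]=\sum_a\mu_a[\OO(a)]$ with $\mu_a\in\mathbb Z$. By \eqref{newton},
\[
\sum_a\mu_aa^i\equiv0\quad(1\leq i<n),\qquad \sum_a\mu_aa^n\equiv(-1)^{n-1}n(l-j)\pmod{n!}.
\]
The polynomial $a(a-1)\cdots(a-n+1)$ is monic of degree $n$ and has no constant term, and its values are divisible by $n!$. Multiplying by $\mu_a$ and summing over $a$, we find that $n!$ divides $n(l-j)$.
\end{proof}

\subsection{Three base fields}\label{fields}
For any $r$, write $\Delta=r!\,(r-1)!$. We will use three choices of $K$ and $\theta$.
\begin{enumerate}[label=\alph*.]
\item $K=\mathbb Q$ and $\theta^\Delta=2$.
\item $K=\mathbb F_q$, and $\theta$ generates the extension of degree $\Delta$.
\item $K=k(s)$ with $k$ algebraically closed, and $\theta^\Delta=s$.
\end{enumerate}
In case (a), $B'$ has dimension $n-1$, and it is smooth over $\mathbb Q(t)$ by Euler's identity. In case (b), $B$ is smooth of dimension $n$ over $\mathbb F_q$. In case (c), $f$ has coefficients in $k[s]$, and $B_0=k[s,x_1,\dots,x_n]_f$ is smooth of dimension $n+1$ over $k$. Each of these three rings carries the rows $v_j$ and maps to the corresponding $B'$.

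\begin{cor}\label{allranks}
Let $n\geq3$. Over each of these three rings, the rows $v_j$ with $0\leq j<(n-1)!$ define pairwise non-isomorphic stably free modules of rank $n-1$. The row $v_j$ is completable if and only if $(n-1)!$ divides $j$.

In particular, for every $r\geq2$ and every algebraically closed field $k$, some affine open subset of $\mathbb A^{r+2}_k$ carries a non-free stably free module of rank $r$.
\end{cor}

\begin{proof}
Two unimodular rows have isomorphic kernels exactly when they lie in the same $GL_n$-orbit. So everything follows from Theorem \ref{cone}, except the completability of $v_j$ when $(n-1)!$ divides $j$. That is Suslin's theorem \cite{S1}.
\end{proof}

\section{A column with no symplectic completion}\label{sympsec}

Take $r=4$ in Section \ref{normform}, so that the closed points of $Z\subset\PP^3$ have degree divisible by $24$. The variety $Y=\PP^3\setminus Z$ is affine; let $A$ be its coordinate ring. Put
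\[
C=A[t,t^{-1}],\qquad C'=A\otimes_KK(t).
\]
As $Y$ is affine, the tautological subbundle $\OO(-1)\subset\OO^4$ is the image of an idempotent $\pi\in M_4(A)$. The matrix $1+(t-1)\pi$ has determinant $t$. It is the algebraic form of the classical map $S^1\times\mathbb{CP}^3\to U(4)$ given by complex reflections. Define
\[
\sigma=(1+(t-1)\pi)\,\diag(1,1,1,t^{-1})\in SL_4(C),\qquad u=\sigma e_1=(1-\pi)e_1+t\pi e_1 .
\]
Finally, let $\psi=V(\be)$, a constant alternating matrix.

\begin{thm}\label{symplectic}
No matrix in $Sp(\psi)$ with entries in $C'$ has first column $u$.
\end{thm}

\begin{proof}
Suppose that $\tau$ is such a matrix. Its entries lie in $A[t]_{tg}$ for some $g\in K[t]$ with $g(0)\neq0$. Cover $Y\times\PP^1$ by
\[
W_0=\Spec A[t]_g,\qquad W_\infty=Y\times(\PP^1\setminus\{0\}).
\]
Their intersection is $\Spec A[t]_{tg}$. Glue the trivial bundles of rank $4$ on these sets by $\tau$, and call the result $E$. Since $\tau$ preserves $\psi$, we have $E\cong E^*$, and therefore $2c_3(E)=0$. The bundle $E$ is trivial on $Y\times\{\infty\}$.

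The columns $e_1$ on $W_\infty$ and $u$ on $W_0$ define a section of $E$. Its zero scheme lies in $W_0$ and is given by $(1-\pi)e_1=0$ and $t\pi e_1=0$. The first equation says that $e_1$ lies in the tautological line, and it cuts out the reduced point $[1:0:0:0]$ of $Y$. At this point $\pi e_1=e_1$, so the second equation becomes $t=0$. Thus $c_4(E)$ is the class of a rational point.

Apply Lemma \ref{extend} with $X=\PP^3\times\PP^1$, $T=Z\times\PP^1$ and $N=24$. Let $\alpha=\sum\mu_{a,b}[\OO(a,b)]$ restrict to $[E]$. The Chow ring of $X$ is $\mathbb Z[h,\xi]/(h^4,\xi^2)$. Restricting to $\PP^3\times\{\infty\}$ and applying the lemma there, we see that the coefficient of $h^i$ in $c_i(\alpha)$ is divisible by $24$ for $1\leq i\leq3$. So there are integers $\gamma_i$ with
\[
c_i(\alpha)\equiv\gamma_i\,h^{i-1}\xi\pmod{24}\qquad(1\leq i\leq 4).
\]
The values of $c_3(E)$ and $c_4(E)$ found above give $2\gamma_3\equiv0$ and $\gamma_4\equiv1\pmod{24}$. In particular, $\gamma_3$ is even and $\gamma_4$ is odd.

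Since $\xi^2=0$, any product of two of the classes $c_i(\alpha)$ vanishes modulo $24$. By \eqref{newton}, $p_3(\alpha)\equiv3c_3(\alpha)$ and $p_4(\alpha)\equiv-4c_4(\alpha)$. On the other hand, $p_i(\alpha)=\sum\mu_{a,b}(ah+b\xi)^i$. Comparing the coefficients of $h^2\xi$ and of $h^3\xi$ gives
\[
3\sum\mu_{a,b}\,a^2b\equiv3\gamma_3,\qquad 4\sum\mu_{a,b}\,a^3b\equiv-4\gamma_4\pmod{24}.
\]
So $\sum\mu_{a,b}a^2b$ is even and $\sum\mu_{a,b}a^3b$ is odd. This is impossible, because $a^2\equiv a^3\pmod 2$.
\end{proof}

\begin{cor}\label{three}
Write $\sigma^\intercal\psi\sigma=V(v,w)$. Then $(v,w)$ lies in the $\Spin_6(C)$-orbit of $\be$, but $v$ is not completable over $C'$.
\end{cor}

\begin{proof}
The first claim holds because $\sigma\in SL_4(C)$. The second follows from Theorem \ref{symplectic} and Lemma \ref{criterion}, with $\chi=\psi$.
\end{proof}

\section{The exact range}

\subsection{Known transitivity theorems}\label{known}
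Let $R$ have dimension $d$, and let $r\geq3$. We use the following results.
\begin{enumerate}[label=(T\arabic*)]
\item If $R$ is Noetherian and $d\leq r-2$, then $E_r(R)$ is transitive on $Um_r(R)$ \cite[Ch.~IV, Theorem 3.4]{B}.
\item If $R$ is affine over a finite field and $d\leq r-1$, then $E_r(R)$ is transitive on $Um_r(R)$ \cite[Theorem 7.2, Corollary 17.3]{SV}.
\item If $R$ is smooth affine over an algebraically closed field in which $(r-1)!\neq0$, and $d\leq r$, then $SL_r(R)$ is transitive on $Um_r(R)$. See \cite{S2} for $d<r$ and \cite[Theorem 7.5]{FRS} for $d=r$.
\item Let $\chi$ be an invertible alternating $4\times4$ matrix. Then $Sp(\chi)$ is transitive on unimodular columns of length $4$ whenever $E_4(R)$ is \cite[Lemma 5.5]{SV}. It is also transitive when $R$ is smooth affine of dimension $4$ over an algebraically closed field in which $6\neq0$ \cite[Theorem 3.8]{Sy2}.
\end{enumerate}
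The last reference uses rows; transposition gives the statement for columns.

\begin{thm}\label{main}
Let $n\geq3$ and $m=\max(n,4)$. The comparison map
\[
\Phi_n(R):\ \frac{Um_n(R)}{SL_n(R)}\longrightarrow\frac{U_{2n-1}(R)}{\Spin_{2n}(R)}
\]
is bijective
\begin{enumerate}[label=\alph*.]
\item for all Noetherian rings of dimension $d$ if and only if $d\leq m-2$;
\item for all affine algebras of dimension $d$ over a given finite field if and only if $d\leq m-1$;
\item for all smooth affine algebras of dimension $d$ over a given algebraically closed field $k$, with $m!\neq0$ in $k$, if and only if $d\leq m$.
\end{enumerate}
In each case, for every larger $d$ there is a counterexample which is a smooth affine domain over a field. If $n\geq4$, it can be chosen so that one fibre of $\Phi_n(R)$ has at least $(n-1)!/2$ elements. The counterexamples in \textup{(c)} exist in every characteristic.
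\end{thm}

\begin{proof}
Suppose first that $d$ is within the stated bound. If $n\geq4$, then $Um_n(R)/SL_n(R)$ is a single point by (T1), (T2) or (T3), so the surjection $\Phi_n(R)$ is bijective. The same argument applies in case (c) when $n=3$ and $d\leq3$. In the remaining cases $n=3$, and each $Sp(\chi)$ is transitive on unimodular columns of length $4$, by (T1), (T2) and (T4). Lemma \ref{criterion} then shows that $\Phi_3(R)$ is injective.

For the converse, it is enough to give examples of dimensions $m-1$, $m$ and $m+1$ respectively. Adjoining polynomial variables then gives every larger dimension, since a ring is a retract of its polynomial rings.

Let $n\geq4$, and take the rings $B'$, $B$ and $B_0$ of Section \ref{fields}. They have dimensions $n-1$, $n$ and $n+1$. The rows $v_j$ with $j$ even and $0\leq j<(n-1)!$ lie in distinct $SL_n$-orbits, by Theorem \ref{cone}. They all map to the orbit of $\be$, by Theorem \ref{square} with $a_1=x_1^{j/2}$. There are $(n-1)!/2\geq3$ of them.

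Let $n=3$, and use the same three base fields with $r=4$. In case (a), the ring $C'$ is smooth of dimension $3$ over $\mathbb Q(t)$. In case (b), the ring $C$ is smooth of dimension $4$ over $\mathbb F_q$. In case (c), let $A_0$ be the coordinate ring of the affine scheme $\PP^3_{k[s]}\setminus\{f=0\}$, and choose $\pi$ over $A_0$. Then $\sigma$ is defined over $A_0[t,t^{-1}]$, which is smooth of dimension $5$ over $k$.

Over each of these three rings, the row $v$ of Corollary \ref{three} maps to the orbit of $\be$. It is not completable, because the ring maps to the corresponding $C'$. So $\Phi_3$ is not injective.
\end{proof}

\begin{rmk}
Our rows are inequivalent even under $GL_n(R)$. Hence the failure persists if $SL_n$ is replaced by $GL_n$, or $\Spin_{2n}$ by $SO_{2n}$ or $O_{2n}$.

For $n\geq4$ it already occurs when $EO_{2n}(R)$ is enlarged to $O_{2n}(R)\cap EO_{2n+2}(R)$. Indeed, the element $g$ in Theorem \ref{square} acts as the product of reflections $s_\bx s_\be$. The row $(a_1,\dots,a_n,0)$ is elementarily completable. By Theorem \ref{elementary}, we therefore have $\bx=\varepsilon\be$ in $H(R^{n+1})$ for some $\varepsilon\in EO_{2n+2}(R)$. Conjugation by $s_\be$ permutes the generators in Definition \ref{groups}, so
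\[
s_\bx s_\be=\varepsilon\,(s_\be\varepsilon^{-1}s_\be)\in EO_{2n+2}(R).
\]
Thus ``elementary'' in Theorem \ref{elementary} cannot be weakened to ``stably elementary''.
\end{rmk}

\subsection{A question in small characteristic}
The hypothesis $m!\neq0$ in Theorem \ref{main}(c) enters only through (T3) and (T4). We have not decided whether $\Phi_n(R)$ is bijective for all smooth affine algebras of dimension at most $m$ over an algebraically closed field of characteristic $0<p\leq m$.

\begin{thebibliography}{BBR}

\bibitem[B]{B} H. Bass, Algebraic K-theory, Benjamin, New York, 1968.

\bibitem[BBR]{BBR} A. Bak, R. Basu, R. A. Rao, Local-global principle for transvection groups, Proc. Amer. Math. Soc. 138 (2010), 1191--1204.

\bibitem[Ch]{Ch} V. Chintala, Two lives: Compositions of unimodular rows, arXiv:2101.03862.

\bibitem[CR]{CR} P. Chattopadhyay, R. A. Rao, Equality of linear and symplectic orbits, J. Pure Appl. Algebra 219 (2015), 5363--5386.

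\bibitem[FRS]{FRS} J. Fasel, R. A. Rao, R. G. Swan, On stably free modules over affine algebras, Publ. Math. IH\'ES 116 (2012), 223--243.

\bibitem[Fu]{Fu} W. Fulton, Intersection theory, second edition, Springer, 1998.

\bibitem[H]{H} F. Hirzebruch, Topological methods in algebraic geometry, third edition, with an appendix by R. L. E. Schwarzenberger, Springer, 1966.

\bibitem[Kn]{Kn} M.-A. Knus, Quadratic and Hermitian forms over rings, Springer, 1991.

\bibitem[MK]{MK} N. Mohan Kumar, Stably free modules, Amer. J. Math. 107 (1985), 1439--1444.

\bibitem[PS]{PS} V. Petrov, A. Stavrova, Elementary subgroups of isotropic reductive groups, St. Petersburg Math. J. 20 (2009), 625--644.

\bibitem[S1]{S1} A. A. Suslin, On stably free modules, Mat. Sb. 102(144) (1977), 537--550.

\bibitem[S2]{S2} A. A. Suslin, A cancellation theorem for projective modules over algebras, Dokl. Akad. Nauk SSSR 236 (1977), 808--811.

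\bibitem[SV]{SV} A. A. Suslin, L. N. Vaserstein, Serre's problem on projective modules over polynomial rings, and algebraic K-theory, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 993--1054.

\bibitem[ST]{ST} R. G. Swan, J. Towber, A class of projective modules which are nearly free, J. Algebra 36 (1975), 427--434.

\bibitem[Sw]{Sw} R. G. Swan, Vector bundles, projective modules and the K-theory of spheres, in Algebraic topology and algebraic K-theory, Ann. of Math. Stud. 113 (1987), 432--522.

\bibitem[Sy1]{Sy1} T. Syed, Some remarks on Spin-orbits of unit vectors, arXiv:2308.11120.

\bibitem[Sy2]{Sy2} T. Syed, Symplectic orbits of unimodular rows, arXiv:2010.06669.

\bibitem[We]{We} M. Wendt, Variations in $\mathbb A^1$ on a theme of Mohan Kumar, arXiv:1704.00141.

\end{thebibliography}

\end{document}
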